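# Optimal discretization rates with and without jump correction for Lévy-driven integrals and equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a stochastic integral, or the terminal value of a stochastic differential equation, can be recovered from $n$ observations of a driving pure-jump Lévy process with $\alpha$-stable-like small jumps. If large jumps can be observed, the minimal $L_p$-error has order $n^{1/2-2/\alpha}$ for $\alpha\ge1$ and $n^{-1/2-1/\alpha}$ for $\alpha\le1$, for every $p\in[2,\infty)$. An explicit scheme with jump correction attains this order, and no adaptive method does better. For differential equations we also find the exact orders when only values of the driver are observed, at fixed or at adaptively chosen times. Adaptivity improves the order, but for large $p$ it cannot replace jump observations, because two large jumps may cancel. For local risk-minimizing strategies in exponential Lévy models, the optimal order is attained for every bounded payoff.

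## 1. Introduction

This article studies how accurately a stochastic integral or a stochastic differential equation (SDE) with jumps can be approximated from finitely many observations of its driver. For hedging integrals in exponential Lévy models, Thuan [20, 21] showed that a Riemann sum becomes accurate in $L_p$, $p>2$, once it is corrected at the large jumps. With $n$ observations on average and small jumps of index $\alpha\in(1,2)$, the best rate obtained there is $n^{-1/\alpha}$, and the rate for binary options is slower.

Those papers contain no lower bounds, and they leave two questions open. What is the best rate that *any* method can extract from such observations? Is it necessary to observe the jumps at all? We answer both questions, for hedging integrals and for systems of SDEs in any dimension.

Fix $T\in(0,\infty)$ and an $\mathbb R^d$-valued Lévy process $X$ with Lévy measure $\nu$. The following assumption is in force throughout.

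**Assumption 1.1.** The process $X$ has no Gaussian part, $\nu$ has a density $\nu(x)$, and there are $\alpha\in(0,2)$ and $r_0\in(0,1]$ such that:

(a) $\nu(x)\ge c|x|^{-d-\alpha}$ for $0<|x|\le r_0$, and $\nu(x)\le C_m|x|^{-d-\alpha}(1+|x|)^{-m}$ for all $x\neq0$ and $m\in\mathbb N$;

(b) if $\alpha=1$, then $\sup_{0<r<1}\big|\int_{r<|x|\le1}x\,\nu(\mathrm dx)\big|<\infty$.

Examples are the CGMY processes of index $\alpha$ and the normal inverse Gaussian (NIG) processes, for which $\alpha=1$. We put
$$\beta:=\alpha\vee1,\qquad \gamma:=\frac1\alpha+\frac1\beta-\frac12 .$$
If $\alpha<1$, then $b_0$ denotes the drift of the finite variation process $X$. If $\alpha\ge1$, we set $b_0:=0$.

**Definition 1.2.** A *query* is a triple $(s,t,\varepsilon)$, where $0\le s<t\le T$ and $\varepsilon\colon(s,t)\to(0,\infty]$ is non-increasing. Its *answer* is $(\tau,X_{\tau-},X_\tau)$, where
$$\tau:=\inf\{u\in(s,t):|\Delta X_u|>\varepsilon(u)\}\wedge t .$$
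A query with $\varepsilon\equiv\infty$ is a *point evaluation*.

A *method* poses a random number $N$ of queries and returns an output $\widehat F$. Each query, the decision to stop and the output are measurable functions of the earlier answers and of a random element independent of $X$. For a functional $F$ of $X$, we define the infimum of $\|F-\widehat F\|_p$ over three classes:

- $e^{\rm jump}_{n,p}(F)$: all methods with $\mathbb EN\le n$;
- $e^{\rm ad}_{n,p}(F)$: all methods with $\mathbb EN\le n$ that use only point evaluations;
- $e^{\rm fix}_{n,p}(F)$: all methods that evaluate $X$ at $n$ deterministic times.

A method may go back in time and may process its data in any way.

### 1.1. Minimal errors for SDEs

Let $a\colon\mathbb R^{d'}\to\mathbb R^{d'}$ and $f\colon\mathbb R^{d'}\to\mathbb R^{d'\times d}$ be bounded, with bounded continuous first and second derivatives. Consider
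$$Y_t=y_0+\int_0^ta(Y_s)\,\mathrm ds+\int_0^tf(Y_{s-})\,\mathrm dX_s. \tag{1.1}$$
With $a_0:=a+fb_0$ and $u,v\in\mathbb R^d$, define
$$G(y)(u,v):=\big(Df(y)[f(y)u]\big)v,\qquad K(y)u:=Da_0(y)[f(y)u]-\big(Df(y)[a_0(y)]\big)u .$$
We call (1.1) *non-degenerate* if the quadratic map $u\mapsto G(Y_T)(u,u)$ is non-zero with positive probability and, when $\alpha<1$, also $\mathbb P(K(Y_T)\ne0)>0$. For a scalar equation, the first condition says that $\mathbb P(ff'(Y_T)\neq0)>0$.

**Theorem 1.3.** *Let $p\in[2,\infty)$ and let (1.1) be non-degenerate. Then, as $n\to\infty$,*

1. $e^{\rm jump}_{n,p}(Y_T)\asymp n^{-\gamma}$;
2. $e^{\rm ad}_{n,p}(Y_T)\asymp n^{-\gamma}+n^{-(1+d/\alpha)/p}\Lambda_n$, *where $\Lambda_n:=\sqrt{\log n}$ if $p=2$ and $d+2\alpha=4$, and $\Lambda_n:=1$ otherwise;*
3. $e^{\rm fix}_{n,p}(Y_T)\asymp n^{-1/p}$.

*The upper bounds hold without non-degeneracy. The order in (1) is attained, for all $p$ at once, by the scheme of Definition 3.1.*

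For $d=1$ and $p=2$ the three orders are as follows.

| | fixed times | adaptive times | with jump observations |
|---|---|---|---|
| $0<\alpha\le1$ | $n^{-1/2}$ | $n^{-1/2-1/(2\alpha)}$ | $n^{-1/2-1/\alpha}$ |
| $1<\alpha<3/2$ | $n^{-1/2}$ | $n^{-1/2-1/(2\alpha)}$ | $n^{1/2-2/\alpha}$ |
| $\alpha=3/2$ | $n^{-1/2}$ | $n^{-5/6}\sqrt{\log n}$ | $n^{-5/6}$ |
| $3/2<\alpha<2$ | $n^{-1/2}$ | $n^{1/2-2/\alpha}$ | $n^{1/2-2/\alpha}$ |

For an NIG driver they are $n^{-1/2}$, $n^{-1}$ and $n^{-3/2}$.

The term $n^{-\gamma}$ is the accumulated effect of the jumps of size $n^{-1/\alpha}$. The second term in (2) comes from two large jumps which occur in quick succession and almost cancel, so that point evaluations miss them. Because of this term, no polynomial rate can hold for all $p$ unless jumps are observed.

### 1.2. Local risk-minimizing strategies

Let $d=1$, $S:=\mathrm e^X$ and $\int_{y>1}\mathrm e^{2y}\nu(\mathrm dy)<\infty$. As in [20], assume that the minimal martingale measure $\mathbb P^*$ is a probability measure equivalent to $\mathbb P$. For a bounded Borel function $g$, let $\vartheta$ be the local risk-minimizing (LRM) strategy of $g(S_T)$. Then
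$$I:=\int_0^T\vartheta_t\,\mathrm dS_t$$
is the integral term in the Föllmer–Schweizer decomposition of $g(S_T)$.

**Theorem 1.4.** *Let $p\in[2,\infty)$ and let $g$ be bounded and Borel.*

1. *The scheme $\widehat I_n$ of Definition 6.1 uses $O(n)$ queries on average, which depend neither on $g$ nor on $p$, and*
$$\|I-\widehat I_n\|_p\le C\|g\|_\infty\,n^{-\gamma}.$$
2. *Unless $\vartheta$ vanishes identically,*
$$e^{\rm jump}_{n,p}(I)\asymp n^{-\gamma},\qquad e^{\rm ad}_{n,p}(I)\ge c\,n^{-(1+1/\alpha)/p},\qquad e^{\rm fix}_{n,p}(I)\ge c\,n^{-1/p}.$$

This covers puts and binary options. It also covers calls, by put–call parity. The comparison with [20] is as follows, where $\delta>0$ is arbitrarily small.

| | [20], call or put | [20], binary option | optimal order for both |
|---|---|---|---|
| $\alpha<1$ | $n^{-1}$ | $n^{-1}$ | $n^{-1/2-1/\alpha}$ |
| $\alpha=1$ | $n^{-1}\log n$ | $n^{-1}\log n$ | $n^{-3/2}$ |
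| $\alpha>1$ | $n^{-1/\alpha}$ | $n^{-\frac1\alpha[1-\frac1\alpha(\alpha-1)^2]+\delta}$ | $n^{1/2-2/\alpha}$ |

Since one scheme works for all $p$, Hölder's inequality carries the upper bound over to every probability measure whose density lies in some $L_s(\mathbb P)$, $s>1$.

### 1.3. Relation to earlier work

For Brownian equations, minimal errors at the final time go back to Clark and Cameron [5]. Müller-Gronbach [13] treated adaptive methods for smooth scalar equations and found that adaptivity improves the constant but not the order. Gains in order are known for irregular coefficients, see for example [9]. For minimal errors with Poisson noise of finite intensity, see [15]. We know of no earlier matching bounds at the final time for drivers of infinite activity.

Jacod [10] found the rates in law of the equidistant Euler scheme for pure-jump drivers. The upper bound in Theorem 1.3(3) is the familiar $L_p$-rate of that scheme. Jump-adapted time-nets appear in [17, 6, 7], and Kohatsu-Higa and Tankov [11] solve an ordinary differential equation between large jumps in order to obtain weak approximations. Our scheme combines these two devices with exact increments of the small jumps. It gains on [20, 21] because it refreshes the integrand after each large jump and follows the compensating drift between observations.

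Our lower bounds compare two paths that agree at all observed times. This is in the spirit of the coupling of noise of Müller-Gronbach and Yaroslavtseva [14]. The particular coupling, in which one jump is split into two, appears to be new.

For Riemann sums of hedging integrals, deterministic nets give the $L_2$-rate $n^{-1/2}$ [2, 8], and hitting times give $n^{-1/\alpha}$ for $\alpha>1$ [16]. Those sums are gains of trading strategies. Schemes with jump correction, ours included, are not: they reconstruct the integral from observations.

We determine orders in $L_p$, and we do not determine asymptotic constants or rates in BMO. Assumption 1.1 is more restrictive than the conditions on $\nu$ in [20]. The method attaining Theorem 1.3(2) returns a conditional expectation, and we make no claim about the cost of computing it.

### 1.4. Structure of the article

Section 2 collects notation and standard estimates. Sections 3 and 4 prove the upper bounds of Theorem 1.3, and Section 5 proves the lower bounds. Theorem 1.4 is proved in Section 6, using derivative estimates from Appendix A.

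## 2. Preliminaries

### 2.1. General notations

The constants $c,C>0$ may change from line to line. They may depend on the model and on the order of the moments considered, but never on $n$. We write $\|\cdot\|_q$ for the norm of $L_q(\mathbb P)$, and $\xi=O_*(s)$ if $\|\xi\|_q\le C_qs$ for every $q<\infty$. The compensated jump measure of $X$ is $\widetilde N$.

### 2.2. Small and large jumps

For $r\in(0,1]$, let $b_r$ be the drift of $X$ for the truncation function $x1_{\{|x|\le r\}}$. By Assumption 1.1, for $q\ge2$,
$$\nu(|x|>r)\le Cr^{-\alpha},\qquad\int_{|x|\le r}|x|^q\nu(\mathrm dx)\le Cr^{q-\alpha},\qquad|b_r-b_0|\le Cr^{1-\alpha}. \tag{2.1}$$
Let $\varepsilon\colon[0,T)\to(0,1]$ be a deterministic threshold with $\int_0^T\varepsilon(u)^{-\alpha}\mathrm du<\infty$. Then
$$X_t=\int_0^tb_{\varepsilon(u)}\,\mathrm du+M_t+J_t, \tag{2.2}$$
where $M$ is the compensated sum of the jumps with $|\Delta X_u|\le\varepsilon(u)$ and $J$ is the sum of the other jumps. Since $J$ is independent of the small jumps, we may condition on $J$ without changing stochastic integrals against them.

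**Lemma 2.1.** *Let $q\ge2$, and let $H$ be predictable with $\|H_u(x)\|_q\le B|x|/\varepsilon(u)$ for $u\in(s,t]$ and $|x|\le\varepsilon(u)$. Then*
$$\Big\|\sup_{v\in[s,t]}\Big|\int_s^v\!\!\int_{|x|\le\varepsilon(u)}H_u(x)\widetilde N(\mathrm du,\mathrm dx)\Big|\Big\|_q\le CB\Big(1+\int_s^t\varepsilon(u)^{-\alpha}\mathrm du\Big)^{1/2}.$$

*Proof.* Kunita's inequality [1, Theorem 4.4.23] bounds the left-hand side by a constant times
$$\Big\|\iint|H|^2\,\mathrm d\nu\,\mathrm du\Big\|_{q/2}^{1/2}+\Big(\mathbb E\iint|H|^q\,\mathrm d\nu\,\mathrm du\Big)^{1/q}.$$
Now use Minkowski's inequality and (2.1). ∎

### 2.3. Stability of the equation

Replacing $X_t$ by $X_t-b_0t$ and $a$ by $a_0$ changes neither $Y$ nor the information in a query. **Whenever we deal with (1.1), we therefore assume $b_0=0$.**

Let $\Psi_{s,t}(y)$ be a jointly measurable version of the solution at time $t$ started from $y$ at time $s$. Since $X$ has all moments, Kunita's inequality gives $\mathbb E|\int_s^tH\,\mathrm dX|^q\le C\int_s^t\mathbb E|H_u|^q\mathrm du$ for $q\ge2$. Together with Gronwall's lemma, this yields
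$$\mathbb E|\Psi_{s,t}(y)-y|^q\le C(t-s),\qquad\mathbb E|\Psi_{s,t}(y)-\Psi_{s,t}(y')-(y-y')|^q\le C(t-s)|y-y'|^q. \tag{2.3}$$
In the same way, if an adapted càdlàg process $\bar Y$ satisfies
$$\bar Y_t=y_0+\int_0^ta(\bar Y_s)\,\mathrm ds+\int_0^tf(\bar Y_{s-})\,\mathrm dX_s-R_t, \tag{2.4}$$
then
$$\|Y_T-\bar Y_T\|_q\le C\sup_{t\le T}\|R_t\|_q. \tag{2.5}$$

## 3. Discretization with jump correction

For $n\ge T$ put
$$h:=T/n,\qquad\varepsilon:=h^{1/\alpha},\qquad\delta:=\varepsilon+h,\qquad\text{so that}\quad\sqrt n\,\varepsilon\delta\asymp n^{-\gamma}. \tag{3.1}$$
We use (2.2) with the constant threshold $\varepsilon$. Let $a_\varepsilon:=a+fb_\varepsilon$, and let $\Phi^\varepsilon$ be the flow of $\dot y=a_\varepsilon(y)$. By (2.1), $a_\varepsilon$ and its first two derivatives are bounded by $C\delta/h$.

**Definition 3.1.** Let $0=\tau_0<\tau_1<\cdots$ be the points $kh$ together with the jump times of $J$. Set $\bar Y_0:=y_0$ and, for $t\in(\tau_k,\tau_{k+1}]$,
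$$\widehat Y_t:=\Phi^\varepsilon_{t-\tau_k}(\bar Y_{\tau_k}),\qquad\bar Y_t:=\widehat Y_t+f(\bar Y_{\tau_k})(M_t-M_{\tau_k})+f(\bar Y_{t-})\Delta J_t .$$

We have $M_{\tau_{k+1}}-M_{\tau_k}=X_{\tau_{k+1}-}-X_{\tau_k}-b_\varepsilon(\tau_{k+1}-\tau_k)$. Hence one query per step suffices to compute $\bar Y_T$. The expected number of steps is at most $n+T\nu(|x|>\varepsilon)\le Cn$.

**Proposition 3.2.** *For every $p\in[2,\infty)$ one has $\|Y_T-\bar Y_T\|_p\le Cn^{-\gamma}$.*

*Proof.* For $u\in(\tau_k,\tau_{k+1}]$ write $\underline u:=\tau_k$ and $\overline u:=\tau_{k+1}$. Then (2.4) holds with
$$R_t=\int_0^t\big(f(\bar Y_{u-})-f(\bar Y_{\underline u})\big)\mathrm dM_u+\int_0^t\big(a_\varepsilon(\bar Y_u)-a_\varepsilon(\widehat Y_u)\big)\mathrm du .$$
We condition on $J$, so that the net is deterministic with mesh at most $h$. All bounds below are uniform in $J$.

Lemma 2.1 gives $M_u-M_{\underline u}=O_*(\varepsilon)$, and hence $\bar Y_{u-}-\bar Y_{\underline u}=O_*(\delta)$. By the same lemma, the first integral is $O_*(\sqrt n\,\varepsilon\delta)$.

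By Taylor's formula, the second integral equals
$$\int_0^tDa_\varepsilon(\widehat Y_u)f(\bar Y_{\underline u})(M_u-M_{\underline u})\,\mathrm du+O_*(n\delta\varepsilon^2).$$
The remainder is $O_*(\sqrt n\,\varepsilon\delta)$, because $\sqrt n\,\varepsilon\le C$. By the stochastic Fubini theorem, the main term is $\int_0^tH_v\,\mathrm dM_v$ with
$$H_v:=\int_v^{\overline v\wedge t}Da_\varepsilon(\widehat Y_u)\,\mathrm du\;f(\bar Y_{\underline v}).$$
Given $J$, the process $H$ is predictable, and $|H_v|\le C\delta$. So Lemma 2.1 shows that this term is $O_*(\sqrt n\,\varepsilon\delta)$ as well. We conclude by (2.5) and (3.1). ∎

Replacing $n$ by a constant multiple gives the upper bound in Theorem 1.3(1).

## 4. Approximation without jump observations

### 4.1. From local to global errors

Let $\ell:=T/m$ and $t_k:=k\ell$. Let $\xi_k$ be a fixed measurable function of the path $(X_{t_{k-1}+u}-X_{t_{k-1}})_{u\le\ell}$.

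**Lemma 4.1.** *Suppose that for each $y$ there is a $\sigma(\xi_1)$-measurable $\widetilde\Psi(y)$ with $\mathbb E|\Psi_{0,\ell}(y)-\widetilde\Psi(y)|^q\le w_q$ for $q\in\{2,p\}$. Then*
$$\big\|Y_T-\mathbb E[Y_T\mid\xi_1,\dots,\xi_m]\big\|_p\le C\big((mw_2)^{1/2}+(mw_p)^{1/p}\big).$$

*Proof.* Put $\Psi_k:=\Psi_{t_{k-1},t_k}$ and $\bar\Psi_k(y):=\mathbb E[\Psi_k(y)\mid\xi_k]$. Define $\bar Y_0:=y_0$ and $\bar Y_{t_k}:=\bar\Psi_k(\bar Y_{t_{k-1}})$, and let $\bar Y_t:=\Psi_{t_{k-1},t}(\bar Y_{t_{k-1}})$ for $t\in(t_{k-1},t_k)$. Then (2.4) holds with
$$R_t=\sum_{t_k\le t}d_k,\qquad d_k:=(\Psi_k-\bar\Psi_k)(\bar Y_{t_{k-1}}).$$
The $d_k$ are martingale differences, and their conditional $q$-th moments are at most $2^qw_q$. The Burkholder–Rosenthal inequality [3] states that
$$\Big\|\sum d_k\Big\|_p\le C\Big\|\sum\mathbb E[|d_k|^2\mid\mathcal F_{t_{k-1}}]\Big\|_{p/2}^{1/2}+C\Big(\sum\mathbb E|d_k|^p\Big)^{1/p}.$$
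With (2.5), this gives the asserted bound for $\|Y_T-\bar Y_T\|_p$. Since $\bar Y_T$ is a function of $\xi_1,\dots,\xi_m$, the error of the conditional expectation is at most twice as large. ∎

Let $\Phi$ be the flow of $\dot y=a(y)$. Writing $Y_u=\Psi_{0,u}(y)$, we define the local error
$$\mathcal E(y):=\Psi_{0,\ell}(y)-\Phi_\ell(y)-f(y)X_\ell=\int_0^\ell\big(a(Y_u)-a(\Phi_u(y))\big)\mathrm du+\int_0^\ell\big(f(Y_{u-})-f(y)\big)\mathrm dX_u. \tag{4.1}$$
By (2.3), $\mathbb E|\mathcal E(y)|^q\le C\ell^2$. Lemma 4.1 with $\xi_1=X_\ell$ and $m=n$ gives the upper bound in Theorem 1.3(3).

### 4.2. The local error when the increment is small

Fix $\alpha'\in(\alpha,2\wedge2\alpha)$. Put $L_q(R):=1+\log^+(1/R)$ if $2q=d+2\alpha$, and $L_q(R):=1$ otherwise.

**Lemma 4.2.** *Let $q\ge2$, $\ell\le1$ and $\sigma:=\ell^{1/\alpha}\le R$. Then, uniformly in $y$,*
$$w:=\mathbb E\big[|\mathcal E(y)|^q1_{\{|X_\ell|\le R\}}\big]\le C\big(R^q\ell^q+R^{2q-\alpha'}\sigma^{\alpha'}+\ell^2R^dL_q(R)\big).$$

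*Proof.* Let $x_1,\dots,x_k$ be the jumps larger than $\sigma$ in $[0,\ell]$, in chronological order, and let $\Sigma$ be their sum. The number $k$ is Poisson with bounded mean. Let $J_1\ge J_2$ be the two largest among the numbers $|x_1|,\dots,|x_k|,\sigma,\sigma$.

*Step 1: Conditioning on the large jumps.* In this step, $O_*$ refers to the conditional law given the times and sizes of these jumps. Let $X'$ be $X$ with these jumps removed. By (2.1) and Lemma 2.1,
$$\Big\|\sup_{t\le\ell}\Big|\int_0^tH\,\mathrm dX'\Big|\Big\|_{q'}\le C\sigma\sup_t\|H_t\|_{q'}\qquad\text{for all }q'\ge2.$$
Consequently $\sup_u|Y_u-\Phi_u(y)|=O_*(\sigma+\sum_i|x_i|)$. Also, $Y_{u-}-y$ is $O_*$ of the sum of $\ell+\sigma$ and the sizes $|x_i|$ of the large jumps before $u$. Inserting these bounds into (4.1), we get
$$\mathcal E(y)=O_*\Big((\ell+\sigma)\big(\sigma+\textstyle\sum_i|x_i|\big)+\sum_{j<i}|x_i||x_j|\Big)=O_*\big((k+1)^2J_1(\ell+J_2)\big).$$
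Since $X'_\ell=O_*(\sigma)$ and $\sigma\le R$, the conditional probability of $|X_\ell|\le R$ is at most $C_m(1+|\Sigma|/R)^{-m}$ for every $m$. Moreover,
$$J_1\le|\Sigma|+(k+1)J_2\le(k+1)(R+J_2)(1+|\Sigma|/R).$$
The conditional Cauchy–Schwarz inequality now gives
$$w\le C\,\mathbb E\big[(k+1)^{3q}(R+J_2)^q(\ell+J_2)^q(1+|\Sigma|/R)^{-d-1}\big].$$

*Step 2: Integrating the large jumps.* The event $\{J_2=\sigma\}$ contributes at most $CR^q(\ell+\sigma)^q$. On its complement, we bound the integrand by a sum over ordered pairs of distinct jumps $(x,x')$ with $\sigma<|x'|\le|x|$, in which $J_2$ is replaced by $|x'|$. By Mecke's formula [12, Theorem 4.4], the expectation of this sum is
$$\ell^2\iint_{\sigma<|x'|\le|x|}(R+|x'|)^q(\ell+|x'|)^q\,\mathbb E\Big[(k+3)^{3q}\Big(1+\frac{|x+x'+\Sigma|}R\Big)^{-d-1}\Big]\nu(\mathrm dx)\,\nu(\mathrm dx').$$
For any $v\in\mathbb R^d$, Assumption 1.1 gives
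$$\int_{|x|\ge r}(1+|x+v|/R)^{-d-1}\nu(\mathrm dx)\le Cr^{-\alpha}\min\{1,(R/r)^d\}.$$
Therefore, for any $m$,
$$w\le CR^q(\ell+\sigma)^q+C\ell^2\int_\sigma^\infty(R+r)^q(\ell+r)^q\min\{1,(R/r)^d\}\frac{\mathrm dr}{r^{1+2\alpha}(1+r)^m}. \tag{4.2}$$

*Step 3: Evaluating (4.2).* Recall that $\ell^2=\sigma^{2\alpha}$, and use $r^q\le R^{q-\alpha'}r^{\alpha'}$ for $r\le R$. The first term and the range $r\le R$ then contribute at most $C(R^q\ell^q+R^{2q-\alpha'}\sigma^{\alpha'})$. The range $r>R$ contributes at most
$$C\ell^2R^d\int_R^\infty(\ell^qr^q+r^{2q})\,r^{-1-d-2\alpha}(1+r)^{-m}\,\mathrm dr .$$
For large $m$, the integral $\int_R^\infty r^{s-1}(1+r)^{-m}\mathrm dr$ is at most $C(1+R^s)$ if $s\neq0$, and at most $C(1+\log^+(1/R))$ if $s=0$. We apply this with $s=q-d-2\alpha$ and with $s=2q-d-2\alpha$. Since $\ell^q\log^+(1/R)\le C$ and $\ell^2R^{-2\alpha}=(\sigma/R)^{2\alpha}\le(\sigma/R)^{\alpha'}\le1$, the assertion follows. ∎

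### 4.3. Adaptive refinement

Let $h,\varepsilon,\delta$ be as in (3.1). For a small $\zeta>0$ put $\ell_j:=2^{-j}h$ and $R_j:=2^{\zeta j}\varepsilon$. An *interval of level $j$* is an interval $[(k-1)\ell_j,k\ell_j]\subset[0,T]$. We call it *large* if the increment of $X$ over it exceeds $R_j$ in norm.

The method first evaluates $X$ at the points $kh$. Whenever it meets a large interval, it evaluates $X$ at the midpoint and examines both halves in the same way. Its output is $\mathbb E[Y_T\mid\mathcal H_0]$, where $\mathcal H_0$ is generated by all the answers.

**Proposition 4.3.** *For $\zeta$ small enough, this method uses $O(n)$ evaluations on average, and its $L_p$-error is at most $C(n^{-\gamma}+n^{-(1+d/\alpha)/p}\Lambda_n)$.*

*Proof.* *Step 1: Cost.* For $R\ge\ell^{1/\alpha}$ we have $\mathbb P(|X_\ell|>R)\le C\ell R^{-\alpha}$. If $R\le1$, this follows from (2.1) and Chebyshev's inequality after truncating the jumps at $R$. If $R>1$, it follows from $\mathbb E|X_\ell|^2\le C\ell$. So the expected number of evaluations is at most $n+C\sum_jR_j^{-\alpha}\le Cn$.

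*Step 2: Telescoping over the levels.* Let $\mathcal H_j$ be generated by the answers of the same procedure when it starts from all intervals of level $j$. Then $\mathcal H_j\subset\mathcal H_{j+1}$, and $\mathbb E[Y_T\mid\mathcal H_j]\to Y_T$ in $L_p$.

Let $\mathcal K_j\supset\mathcal H_j$ be generated by the increments of level $j$ and by the entire path on the large intervals of level $j$. Given the increments of level $j$, the bridges on the different intervals are independent. Now $\mathcal K_j$ adds to $\mathcal H_j$ only information on the large intervals, and $\mathcal H_{j+1}$ adds only information on the other intervals. Hence $\mathcal K_j$ and $\mathcal H_{j+1}$ are conditionally independent given $\mathcal H_j$. It follows that
$$\mathbb E[Y_T\mid\mathcal H_{j+1}]-\mathbb E[Y_T\mid\mathcal H_j]=\mathbb E\big[Y_T-\mathbb E[Y_T\mid\mathcal K_j]\,\big|\,\mathcal H_{j+1}\big],$$
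and therefore
$$\|Y_T-\mathbb E[Y_T\mid\mathcal H_0]\|_p\le\sum_{j\ge0}\|Y_T-\mathbb E[Y_T\mid\mathcal K_j]\|_p .$$

*Step 3: One level.* We apply Lemma 4.1 with $\ell=\ell_j$. As $\widetilde\Psi(y)$ we take $\Psi_{0,\ell}(y)$ if $|X_\ell|>R_j$, and $\Phi_\ell(y)+f(y)X_\ell$ otherwise. The numbers $w_q$ are then given by Lemma 4.2.

Choose $\zeta$ so small that, for $q\in\{2,p\}$, the three numbers
$$1+q\zeta-q,\qquad1+(2q-\alpha')\zeta-\alpha'/\alpha,\qquad d\zeta-1$$
are negative. Then there is $c>0$ such that
$$\ell_j^{-1}w_q\le C2^{-cj}\big(n(\varepsilon\delta)^q+h\varepsilon^dL_q(\varepsilon)\big).$$
Summing over $j$ bounds the error by
$$C\Big(\sqrt n\,\varepsilon\delta+\big(h\varepsilon^dL_2(\varepsilon)\big)^{1/2}+\big(h\varepsilon^dL_p(\varepsilon)\big)^{1/p}\Big).$$
Since $h\varepsilon^d\asymp n^{-1-d/\alpha}$, this is the assertion for $p=2$.

For $p>2$, the second term is at most $C(h\varepsilon^d)^{1/p}$. The third term contains a logarithm only if $2p=d+2\alpha$. In that case it has order $(n\log n)^{1/p}\varepsilon^2\le C\sqrt n\,\varepsilon^2$, and it is absorbed by the first term. ∎

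## 5. Lower bounds

### 5.1. Splitting a jump

Divide a window $[t_*,t_*+\eta]\subset[0,T]$ into $m$ cells of length $h:=\eta/m$, and put $\varepsilon:=h^{1/\alpha}$. Let $r\ge\varepsilon$. Let $\mathcal R\subset[r,r_0/8]$ be a set of $L$ numbers, any two of which differ by a factor of at least $2$. For a small constant $c_0$ put
$$\pi:=c_0hr^{-\alpha},\qquad\theta(\rho):=c_0Lh\,r^{d+\alpha}\rho^{-d-2\alpha}\quad(\rho\in\mathcal R),$$
and suppose that $\theta(\rho)\le1/2$.

We generate the jumps larger than $\varepsilon$ in each cell as follows, independently of everything else. With probability $\pi$ the cell is *active*. In an active cell we draw $\rho$ uniformly from $\mathcal R$. Then we draw, independently and uniformly,

- times $t_1,t_2,t_3$ from the first, second and last third of the cell;
- vectors $z,x,w$ from $\{r<|z|<2r\}$, $\{3\rho<|x|<4\rho\}$ and $\{7\varepsilon<|w|<8\varepsilon\}$.

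Finally, we toss a coin $U$ with $\mathbb P(U=1)=\theta(\rho)$. The jumps larger than $\varepsilon$ in the cell are
$$(t_2,z),\,(t_3,w)\quad\text{if }U=0,\qquad\qquad(t_1,x),\,(t_2,z-x),\,(t_3,w)\quad\text{if }U=1 .$$
All these jumps have size in $(\varepsilon,r_0]$, since $\rho<|z-x|<6\rho$.

We check that this is consistent with the law of $X$. The construction produces time-ordered configurations with two and three jumps, whose Lebesgue densities are at most
$$Cc_0\,r^{-d-\alpha}\varepsilon^{-d-\alpha}\qquad\text{and}\qquad Cc_0^2\,\rho^{-2d-2\alpha}\varepsilon^{-d-\alpha}.$$
Here we used $h=\varepsilon^\alpha$ and the fact that $x$ determines $\rho$. Since $h\nu(|x|>\varepsilon)\le C$, the true densities are at least $c\,\nu(z)\nu(w)$ and $c\,\nu(x)\nu(z-x)\nu(w)$.

By Assumption 1.1(a), we can thus fix $c_0\le1/2$, depending only on $\nu$, such that the true densities dominate. In an inactive cell we draw from the normalized remainder. The resulting process has the law of $X$.

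Let $\mathcal G$ be generated by everything except the coins, including the randomization of the method. *The increment of $X$ over a cell does not depend on its coin.* Hence $X$ is $\mathcal G$-measurable outside the open cells.

For a functional $F$ of $X$ and an active cell $k$, put
$$D_k:=F|_{U_k=1}-F|_{U_k=0},\qquad\theta_k:=\theta(\rho_k).$$
For inactive cells put $D_k:=0$ and $\theta_k:=0$.

**Lemma 5.1.** *Consider a method with output $\widehat F$. Assume either that it uses only point evaluations, or that $r=\varepsilon$ and $\mathcal R=\{\varepsilon\}$. Then there is a random set $\mathcal O$ of at most $2N$ cells such that, for all $\mathcal G$-measurable $A_k$,*
$$C\,\mathbb E|F-\widehat F|^p\ \ge\ \mathbb E\sum_{k\notin\mathcal O}\theta_k|A_k|^p-2^{p-1}\sum_k\mathbb E\,\theta_k|D_k-A_k|^p. \tag{5.1}$$
*For a method with $n$ deterministic evaluation times, $\mathcal O$ is deterministic and has at most $n$ elements.*

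*Proof.* *Step 1: A query opens at most two coins.* We reveal $\mathcal G$ and open coins only as they are needed to answer the queries. A point evaluation needs only the coin of the cell containing the point.

For a general query $(s,t,\varepsilon(\cdot))$, first open the cell containing $s$. Now consider an active cell contained in $(s,t)$. The jump $w$ comes later than the jumps $x$, $z$ and $z-x$, and it is larger than each of them. The threshold is non-increasing, so if one of these three jumps exceeds it, then $w$ does too. Whether the cell contains a jump above the threshold is therefore decided by $\mathcal G$.

Hence the cell in which the query ends, if any, is known before it is opened. Opening it determines the answer.

Let $\mathcal O$ be the set of opened cells, and let $\mathcal H$ be generated by $\mathcal G$, $\mathcal O$ and the opened coins. The output $\widehat F$ is $\mathcal H$-measurable. For each fixed set $O$, the event $\{\mathcal O=O\}$ depends only on $\mathcal G$ and $(U_k)_{k\in O}$. So, given $\mathcal H$, the unopened coins are still independent with parameters $\theta_k$.

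*Step 2: An inequality for independent coins.* For a scalar function $H$ of independent coins,
$$\sum_k\big\|\mathbb E[H\mid U_k]-\mathbb EH\big\|_p^p\le2^p\|H\|_p^p .$$
For $p=2$ this follows from Bessel's inequality. Its analogue for $p=\infty$ is trivial, and the general case follows by the Riesz–Thorin theorem. Furthermore,
$$\mathbb E[H\mid U_k]-\mathbb EH=(U_k-\theta_k)\,\mathbb E\big[H|_{U_k=1}-H|_{U_k=0}\big],\qquad\mathbb E|U_k-\theta_k|^p\ge2^{-p}\theta_k .$$
We apply this, conditionally on $\mathcal H$, to the coordinates of $F-\widehat F$, and obtain
$$\sum_{k\notin\mathcal O}\theta_k\big|\mathbb E[D_k\mid\mathcal H]\big|^p\le C\,\mathbb E\big[|F-\widehat F|^p\mid\mathcal H\big].$$
Now (5.1) follows from $|A_k|^p\le2^{p-1}\big(|\mathbb E[D_k\mid\mathcal H]|^p+\mathbb E[|D_k-A_k|^p\mid\mathcal H]\big)$. ∎

**Remark 5.2.** In [20] the size of a jump is measured by $|\mathrm e^{\Delta X}-1|$. For small $\varepsilon$, the jump $w$ is the largest in this sense too. So our lower bounds also hold for such queries, and in particular for the schemes of [20].

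### 5.2. A general lower bound

In an active cell put $\tau:=t_2-t_1$ and $V:=X_{t_2-}-X_{t_1}-b_0\tau$. The variable $V$ involves only small jumps, and $V=O_*(\varepsilon)$. Given a bilinear map $G$ and a linear map $K$, define
$$A_k:=\tau Kx+G(x,V+z-x)-G(V,x),\qquad s(\rho):=\rho(\rho+h). \tag{5.2}$$
In inactive cells put $A_k:=0$.

**Proposition 5.3.** *Suppose that for each small $\eta$ there are a window and $\mathcal F_{t_*}$-measurable maps $G,K$, bounded uniformly in $\eta$, with the following property. For every $p\ge2$, conditionally on cell $k$ being active with given $\rho$,*
$$\|D_k-A_k\|_p\le C\,s(\rho)\,(\rho+h+\eta^{1/p}), \tag{5.3}$$
*where $C$ does not depend on the parameters of the construction. Then, for large $n$ and with lower limits taken as $\eta\to0$:*

1. $e^{\rm jump}_{n,2}(F)\ge cn^{-\gamma}$, *if $\alpha\ge1$ and $\liminf\mathbb E|G|>0$, or if $\alpha<1$ and $\liminf\mathbb E|K|>0$;*
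2. $e^{\rm ad}_{n,p}(F)\ge cn^{-(1+d/\alpha)/p}\Lambda_n$, *if $\liminf\mathbb E\sup_{|u|=1}|G(u,u)|>0$;*
3. $e^{\rm fix}_{n,p}(F)\ge cn^{-1/p}$, *if $\liminf\mathbb E|G|>0$.*

*Proof.* *Step 1: Parameters.* Let $\rho_0$ and $\eta$ be small constants, and let $m$ be a constant multiple of $n$. We use four choices.

| Case | $r$ | $\mathcal R$ | $\pi$ | order of $\theta(\rho)s(\rho)^p$ |
|---|---|---|---|---|
| (1), with $p=2$ | $\varepsilon$ | $\{\varepsilon\}$ | $c_0$ | $\varepsilon^2(\varepsilon+h)^2$ |
| (2), $\Lambda_n=1$ | $\varepsilon$ | $\{\rho_0\}$ | $c_0$ | $h^{2+d/\alpha}$ |
| (2), $\Lambda_n=\sqrt{\log n}$ | $\varepsilon$ | $\{2^{-i}\rho_0\}_{i\ge0}\cap[\sqrt{\varepsilon+h},\rho_0]$ | $c_0$ | $h^{2+d/\alpha}\log n$ |
| (3) | $\rho_0$ | $\{\rho_0\}$ | $c_0h\rho_0^{-\alpha}$ | $h$ |

For large $n$, we have $\theta\le1/2$ in each case. Let $\lambda$ be the minimum of $\theta(\rho)s(\rho)^p$ over $\mathcal R$. The maximum is at most $4\lambda$. Indeed, in the third case $d+2\alpha=4$, so that $\theta(\rho)s(\rho)^2=c_0L\varepsilon^4(1+h/\rho)^2$.

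*Step 2: The size of $A_k$.* We claim that, conditionally on activity and on $\rho$, and for large $n$,
$$c\,s(\rho)\le\|A_k\|_p\le\|A_k\|_{2p}\le Cs(\rho), \tag{5.4}$$
with constants independent of $\eta$ and $\rho_0$. The upper bound is clear. For the lower bound, note that $G$ and $K$ are independent of the data of the cell. We use the equivalence of norms on finite-dimensional spaces.

- In case (3), and in case (1) with $\alpha\ge1$, we have $r=\rho$ and $s(\rho)\le2\rho^2$. The vector $z$ is symmetric and independent of the other variables. Hence $\|A_k\|_p\ge\|G(x,z)\|_p\ge c\rho^2$.
- In case (1) with $\alpha<1$, we have $\|A_k\|_2\ge\|\tau Kx\|_2-C\varepsilon^2\ge c\varepsilon h-C\varepsilon^2$, and $\varepsilon=o(h)$.
- In case (2), we have $\|A_k\|_p\ge\|G(x,x)\|_p-C\rho(\varepsilon+h)\ge c\rho^2-C\rho(\varepsilon+h)$, and $\varepsilon+h=o(\rho)$.

*Step 3: Conclusion.* Put $W_k:=\theta_k|A_k|^p$. By (5.4), $\mathbb EW_k\ge c\pi\lambda$ and $\mathbb EW_k^2\le C\pi\lambda^2$. In cases (1) and (2), the Cauchy–Schwarz inequality gives
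$$\mathbb E\sum_{k\in\mathcal O}W_k\le(2n)^{1/2}(Cm\pi)^{1/2}\lambda .$$
Since $\pi=c_0$ there, this is at most half of $\mathbb E\sum_kW_k$ once $m/n$ is a large enough constant. In case (3) the set $\mathcal O$ is deterministic, and $m=2n$ suffices.

So the first sum in (5.1) is at least $cm\pi\lambda$. By (5.3), the second is at most $Cm\pi\lambda(\rho_0+h+\eta^{1/p})^p$. We fix $\rho_0$ and $\eta$ so small that, for large $n$,
$$\mathbb E|F-\widehat F|^p\ge c\,m\pi\lambda .$$
In the four cases, the right-hand side has order $n^{-2\gamma}$, $n^{-1-d/\alpha}$, $n^{-1-d/\alpha}\log n$ and $n^{-1}$, respectively. ∎

### 5.3. Proof of Theorem 1.3

The upper bounds were proved in Sections 3 and 4. For the lower bounds take $F=Y_T$, $t_*=T-\eta$, $G=G(Y_{t_*})$ and $K=K(Y_{t_*})$. Since $Y_{T-\eta}\to Y_T$ in probability, non-degeneracy gives the hypotheses in items (1)–(3) of Proposition 5.3. Since $e^{\rm ad}_{n,p}\ge e^{\rm jump}_{n,p}\ge e^{\rm jump}_{n,2}$, it only remains to prove (5.3).

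Fix an active cell and condition on $\rho,t_1,t_2,t_3,x,z,w$. Let $Y^0$ and $Y^1$ be the solutions for $U=0$ and $U=1$, both started from $y$ at the left end of the cell. Put $E:=Y^1-Y^0$ and $\varkappa:=\rho+h$.

Throughout the cell, $Y^i_t-y=O_*(\varkappa)$. The difference $E$ vanishes before $t_1$, and $E_{t_1}=f(Y^0_{t_1})x$. On $(t_1,t_2)$ the driver has only small jumps. So Lemma 2.1 and Gronwall's lemma give, for $t\in[t_1,t_2)$,
$$E_t=f(y)x+O_*(\rho\varkappa).$$
By Taylor's formula, for these $t$,
$$f(Y^1_t)-f(Y^0_t)=Df(y)[f(y)x]+O_*(\rho\varkappa),$$
and the same holds for $a$. Similarly,
$$f(Y^0_{t_2-})-f(Y^0_{t_1})=Df(y)[a(y)\tau+f(y)V]+O_*(\varkappa^2).$$
We insert these expansions into the identity
$$\begin{aligned}E_{t_2}={}&\int_{t_1}^{t_2}\big(a(Y^1_t)-a(Y^0_t)\big)\mathrm dt+\int_{(t_1,t_2)}\big(f(Y^1_{t-})-f(Y^0_{t-})\big)\mathrm dX_t\\&+\big(f(Y^1_{t_2-})-f(Y^0_{t_2-})\big)(z-x)-\big(f(Y^0_{t_2-})-f(Y^0_{t_1})\big)x .\end{aligned}$$
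This gives $E_{t_2}=A(y)+O_*(\rho\varkappa^2)$, where $A(y)$ is the expression (5.2) formed with $G(y)$ and $K(y)$. In particular, $E_{t_2}=O_*(\rho\varkappa)$.

After $t_2$ the two drivers have the same increments. Hence $E$ changes only by $O_*(\varkappa\cdot\rho\varkappa)$ on the rest of the cell. By (2.3), from the end of the cell to time $T$ it changes by at most $C\eta^{1/p}\rho\varkappa$ in $L_p$.

Finally, the value of $Y$ at the left end of the cell is independent of the data of the cell, and it is within $C\eta^{1/p}$ of $Y_{t_*}$ in $L_p$. The maps $y\mapsto G(y)$ and $y\mapsto K(y)$ are Lipschitz. So replacing $y$ by $Y_{t_*}$ in $A(y)$ costs at most $C\eta^{1/p}\rho\varkappa$ in $L_p$. This proves (5.3). ∎

## 6. Discretization for LRM strategies

### 6.1. Setting

We work under the assumptions of Section 1.2, with $\|g\|_\infty\le1$. We no longer assume $b_0=0$. Put $j(y):=\mathrm e^y-1$ and $\kappa:=\int j^2\,\mathrm d\nu$. Then $\mathrm dS=S_-\,\mathrm dZ$, where $Z:=X+\sum_{u\le\cdot}(j(\Delta X_u)-\Delta X_u)$.

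Under $\mathbb P^*$, the process $X$ is a Lévy process with Lévy measure $\nu^*=(1-\lambda_*j)\nu$, where $\lambda_*:=\mathbb EZ_1/\kappa$. Let $Q(t,x):=\mathbb E^*g(\mathrm e^{x+X_{T-t}})$. By [20, Theorem 1.1], $\vartheta_tS_{t-}=\phi(t,X_{t-})$ with
$$\phi(t,x):=\frac1\kappa\int\big(Q(t,x+y)-Q(t,x)\big)j(y)\,\nu(\mathrm dy). \tag{6.1}$$
Thus $I=\int_0^T\phi(t,X_{t-})\,\mathrm dZ_t$. With $s:=T-t$, Lemma A.1 gives
$$\|\partial_x^k\phi(t,\cdot)\|_\infty\le C_ks^{-1/2-k/\alpha},\qquad\|\partial_t\phi(t,\cdot)\|_\infty\le Cs^{-1/2-\beta/\alpha}. \tag{6.2}$$

### 6.2. The scheme

We use the adapted time-nets of [8, 20], with a threshold that shrinks towards maturity as in [20]. Put
$$\theta:=\frac{1/\beta-1/2}{2/\alpha+1/\beta},\qquad t_i:=T-T\Big(1-\frac in\Big)^{1/\theta},\qquad h(t):=\frac{(T-t)^{1-\theta}}n,\qquad\varepsilon(t):=h(t)^{1/\alpha},$$
where $n$ is so large that $h\le1$. Then
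$$\int_{t_{i-1}}^{t_i}\frac{\mathrm dt}{h(t)}=\frac{T^\theta}\theta\qquad(1\le i\le n). \tag{6.3}$$
For $i<n$, the variable $s$ changes by at most a factor $2^{1/\theta}$ on $[t_{i-1},t_i]$. On this interval we therefore have $t_i-t_{i-1}\asymp h(t)\le Cs$.

We use (2.2) with the threshold $\varepsilon(\cdot)$, and we set
$$M'_t:=\int_0^t\!\!\int_{|y|\le\varepsilon(u)}(j(y)-y)\widetilde N(\mathrm du,\mathrm dy),\qquad\hat b(t):=b_{\varepsilon(t)}+\int_{|y|\le\varepsilon(t)}(j(y)-y)\,\nu(\mathrm dy).$$
Then $\mathrm dZ=\hat b\,\mathrm dt+\mathrm dM+\mathrm dM'+j(\Delta J)$. By (2.1), $h(|b_\varepsilon|+|\hat b|)\le Ch^{1/\beta}$.

**Definition 6.1.** Form the net consisting of the points $t_i$ and the jump times of $J$. Let $\underline t<t\le\overline t$ be the neighbouring points of $t$ in this net, and put $\widehat X_t:=X_{\underline t}+\int_{\underline t}^tb_{\varepsilon(u)}\mathrm du$. Define
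$$\widehat I_n:=\int_0^{t_{n-1}}\phi(t,\widehat X_t)\,\hat b(t)\,\mathrm dt+\int_0^{t_{n-1}}\phi(\underline t,X_{\underline t})\,\mathrm dM_t+\sum_{t<T}\phi(t,X_{t-})\,j(\Delta J_t).$$

The second integral is a finite sum. So $\widehat I_n$ is determined by one query per point of the net. By (2.1) and (6.3), the expected number of points is $O(n)$.

### 6.3. Proof of Theorem 1.4

**(1)** We condition on $J$ and write $I-\widehat I_n=E_1+E_2+E_3+E_4$, where
$$\begin{aligned}E_1&:=\int_0^{t_{n-1}}\big(\phi(t,X_{t-})-\phi(\underline t,X_{\underline t})\big)\mathrm dM_t,&E_2&:=\int_0^{t_{n-1}}\phi(t,X_{t-})\,\mathrm dM'_t,\\E_3&:=\int_0^{t_{n-1}}\big(\phi(t,X_{t-})-\phi(t,\widehat X_t)\big)\hat b(t)\,\mathrm dt,&E_4&:=\int_{t_{n-1}}^T\phi(t,X_{t-})\big(\hat b\,\mathrm dt+\mathrm dM_t+\mathrm dM'_t\big).\end{aligned}$$
Put $\omega(t):=s^{-1/2-1/\alpha}h^{1/\beta}$. The choice of $\theta$ gives
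$$\omega\varepsilon\le Cn^{-1/\alpha-1/\beta},\qquad s^{-1/2-2/\alpha}\varepsilon^2h^{1/\beta}=n^{-2/\alpha-1/\beta},\qquad s^{-1/2}h^{1/\beta}=n^{-1/\beta}s^{2\theta/\alpha}. \tag{6.4}$$
By Lemma 2.1, (6.3) and (6.4), an integral against $M$ over $[0,t_{n-1}]$ with an integrand that is $O_*(\omega)$ is
$$O_*\big(n^{1/2-1/\alpha-1/\beta}\big)=O_*(n^{-\gamma}).$$

*The term $E_1$.* For $t\le t_{n-1}$ we have $X_{t-}-\widehat X_t=M_{t-}-M_{\underline t}=O_*(\varepsilon)$, and so $X_{t-}-X_{\underline t}=O_*(h^{1/\beta})$. By (6.2), the integrand of $E_1$ is $O_*(\omega+s^{-1/2-\beta/\alpha}h)$. This is $O_*(\omega)$, because $h\le Cs$.

*The term $E_2$.* For $|y|\le\varepsilon$ we have $|\phi|\,|j(y)-y|\le Cs^{-1/2}\varepsilon|y|\le C\omega|y|$. So Lemma 2.1 gives the same bound as for $E_1$.

*The term $E_3$.* Taylor's formula and the stochastic Fubini theorem give
$$E_3=\int_0^{t_{n-1}}\Big(\int_v^{\overline v}\partial_x\phi(t,\widehat X_t)\,\hat b(t)\,\mathrm dt\Big)\mathrm dM_v+O_*\Big(\int_0^Ts^{-1/2-2/\alpha}\varepsilon^2h^{1/\beta}\,\frac{\mathrm dt}h\Big).$$
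Given $J$, the inner integral is predictable, and it is bounded by $C\omega(v)$. By (6.3) and (6.4), the remainder is $O_*(n^{1-2/\alpha-1/\beta})$. This is $O_*(n^{-\gamma})$, since $\alpha<2$.

*The term $E_4$.* On the last interval we have $s\le Tn^{-1/\theta}$. By (6.2) and (6.4), it follows that $|\phi|\,(h|\hat b|+\varepsilon)\le Cn^{-1/\beta-2/\alpha}$ there. Lemma 2.1 and (6.3) give $E_4=O_*(n^{-1/\beta-2/\alpha})$.

Adding the four bounds proves (1).

**(2)** We apply Proposition 5.3 to $F=I$, with a fixed $t_*\in(0,T)$ and
$$G:=(\partial_x\phi-\phi)(t_*,X_{t_*}),\qquad K:=-\partial_t\phi(t_*,X_{t_*}).$$
Since $d=1$, formula (5.2) reads $A_k=\tau Kx+Gx(z-x)$.

*Step 1: Proof of (5.3).* From now on, $h,\varepsilon,t_1,t_2$ have their meaning from Section 5. Let $X^0$ be the path for $U_k=0$. The path for $U_k=1$ is $X^0+x1_{[t_1,t_2)}$. Using $j(z)=j(x)+\mathrm e^xj(z-x)$, we obtain
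$$\begin{aligned}D_k={}&\big(\phi(t_1,X^0_{t_1})-\phi(t_2,X^0_{t_2-})\big)j(x)+\int_{(t_1,t_2)}\big(\phi(t,X^0_{t-}+x)-\phi(t,X^0_{t-})\big)\mathrm dZ_t\\&+\big(\phi(t_2,X^0_{t_2-}+x)-\mathrm e^x\phi(t_2,X^0_{t_2-})\big)j(z-x).\end{aligned}$$
Put $V':=X^0_{t_2-}-X^0_{t_1}=O_*(\varepsilon+h)$. The increment of $Z$ over $(t_1,t_2)$ is $V'+O_*(\varepsilon^2)$.

By Lemma A.1, $\phi$ has bounded derivatives of all orders on the window. We expand $\phi$ at the left end of the cell and at the value of $X$ there. Up to $O_*(\rho(\rho+h)^2)$, the three terms of $D_k$ are
$$-(\tau\,\partial_t\phi+V'\partial_x\phi)\,x,\qquad xV'\partial_x\phi,\qquad(\partial_x\phi-\phi)\,x(z-x).$$
The terms containing $V'$ cancel. Moving the point of expansion to $(t_*,X_{t_*})$ costs at most $Cs(\rho)\eta^{1/p}$ in $L_p$. This proves (5.3).

*Step 2: Non-degeneracy.* Suppose that $\phi\not\equiv0$. The law of $X_{t_*}$ has full support [18, Theorem 24.10], and $t_*$ may be chosen separately for each item of Proposition 5.3. It therefore suffices to show that neither $\partial_x\phi-\phi$ nor $\partial_t\phi$ vanishes identically.

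If $\partial_x\phi\equiv\phi$, then $\phi(t,x)=c(t)\mathrm e^x$. Since $\phi(t,\cdot)$ is bounded, this forces $\phi\equiv0$.

If $\partial_t\phi\equiv0$, then $\phi=\phi(x)$ is bounded and continuous, and $\phi(x)=\mathbb E^*\phi(x+X_u)$ for small $u$. The law of $X_u$ has a density, so $\phi$ is constant by the Choquet–Deny theorem [4]. On the other hand, (6.1) gives
$$\Big|\frac1{2R}\int_{-R}^R\phi(x)\,\mathrm dx\Big|\le C\int\Big(1\wedge\frac{|y|}R\Big)|j(y)|\,\nu(\mathrm dy)\longrightarrow0\qquad(R\to\infty).$$
So again $\phi\equiv0$. Both cases contradict the assumption, and (2) follows. ∎

**Remark 6.2.** If $g$ is monotone and not almost everywhere constant, then the integrand in (6.1) has one sign and does not vanish identically. Thus Theorem 1.4(2) applies to puts and binary options.

## Appendix A. Derivative estimates

The next lemma uses the standard separation of the small jumps, see for example [19].

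**Lemma A.1.** *The function $\phi$ in (6.1) satisfies (6.2). For every $T'<T$, it is smooth with bounded derivatives on $[0,T']\times\mathbb R$.*

*Proof.* Let $s=T-t$ and $\sigma:=c\,s^{1/\alpha}$, where $c$ is so small that $\nu^*(y)\asymp|y|^{-1-\alpha}$ for $|y|\le\sigma$. Under $\mathbb P^*$ we can write $X_s=\sigma\xi+\xi'$, where $\xi$ and $\xi'$ are independent and $\xi$ has the characteristic function
$$\chi(u)=\exp\Big(s\int_{|y|\le\sigma}\big(\mathrm e^{\mathrm iuy/\sigma}-1-\mathrm iuy/\sigma\big)\nu^*(\mathrm dy)\Big).$$
Uniformly in $s\le T$ we have $|\chi(u)|\le C\mathrm e^{-c|u|^\alpha}$. The first two derivatives of the exponent are bounded by $C|u|$ and $C$. By Fourier inversion, the $k$-th derivative of the density of $\xi$ is bounded by $C_k(1+x^2)^{-1}$. Hence $\|\partial_x^kQ(t,\cdot)\|_\infty\le C_ks^{-k/\alpha}$.

By (6.1) and the Cauchy–Schwarz inequality,
$$|\partial_x^k\phi(t,x)|\le C_ks^{-k/\alpha}\int\Big(1\wedge\frac{|y|}\sigma\Big)|j(y)|\,\nu(\mathrm dy)\le C_ks^{-k/\alpha}\sigma^{-\alpha/2}.$$
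This is the first bound in (6.2).

For $t<u<T$ we have $\phi(t,x)=\mathbb E^*\phi(u,x+X_{u-t})$. Thus $\partial_t\phi=-\mathcal A^*\phi$, where $\mathcal A^*$ is the generator of $X$ under $\mathbb P^*$. Iterating this identity gives smoothness and the boundedness of all derivatives for $t\le T'$.

Finally, $\int_{|y|\le1}|y\,j(y)|\,\nu(\mathrm dy)<\infty$. So, by (2.1), the drift under $\mathbb P^*$ at truncation level $\sigma$ is $O(1+\sigma^{1-\alpha})$. Consequently,
$$\|\mathcal A^*\phi\|_\infty\le C\big((1+\sigma^{1-\alpha})\|\partial_x\phi\|_\infty+\sigma^{2-\alpha}\|\partial_x^2\phi\|_\infty+\sigma^{-\alpha}\|\phi\|_\infty\big)\le Cs^{-1/2}\big(s^{-1/\alpha}+s^{-1}\big).$$
This gives the second bound in (6.2). ∎
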